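\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\ol{\overline}\def\wh{\widehat}\def\wt{\widetilde}
\def\K{\mathbb K}\def\T{\mathcal T}\def\B{\mathcal B}
\def\w{{\rm w}}\def\Ann{{\rm Ann}}\def\GV{\delta_{\rm GV}}

\begin{document}
\title{Minimum Distances of Self-dual 2-quasi Abelian Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lin and Fan proved that self-dual $2$-quasi-abelian codes over a field with $q$
elements are asymptotically good when $-1$ is a square. They need an arithmetic
condition on the group orders, and they reach the relative distance $h_q^{-1}(1/4)$,
which is less than $1/4$. Under the same condition we obtain a larger distance for
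every $q$, and the distance $1/2-O(1/\log q)$ for large $q$. The latter differs from
the Singleton bound by a term of the same order as the Gilbert--Varshamov bound does.
We then remove the condition for groups of bounded rank; in particular, good self-dual
double circulant codes exist in every even length. Without a bound on the rank
this is false. Parallel results hold for self-orthogonal codes over any finite field.
\end{abstract}

\section{Introduction}

Let $F$ be a finite field with $q$ elements, and write $\w(x)$ for the Hamming weight
of a word $x$ over $F$. The {\em relative minimum distance} $\Delta(C)$ of a linear code
$C$ is its least nonzero weight divided by its length. A sequence of codes is
{\em asymptotically good} if the lengths tend to infinity while the rates and the
relative minimum distances stay above a positive constant. Put
$$h_q(t)=t\log_q(q-1)-t\log_qt-(1-t)\log_q(1-t),\qquad 0\le t\le 1-q^{-1},$$
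and $h_q(t)=1$ for larger $t$. This function is nondecreasing and concave, and $F^m$ has
at most $q^{mh_q(t)}$ words of weight at most $tm$. The Gilbert--Varshamov (GV) distance
at rate $\frac12$ is defined by $h_q(\GV)=\frac12$. As $q\to\infty$ we have
$\GV=\frac12-(1+o(1))/\log_2q$, while the Singleton bound is $\frac12$.

Let $G$ be an abelian group of order $n$. Its {\em rank} is the least number of
generators. A {\em $2$-quasi-$FG$ code} is an $FG$-submodule of $(FG)^2$, viewed as a
code of length $2n$ with the euclidean inner product. The codes
$C_{1,b}=\{(a,ab)\mid a\in FG\}$ are said to be of {\em type I}; for cyclic $G$ they are
the double circulant codes.

For suitably chosen $n$, double circulant codes meet or approach the GV bound
\cite{CPW,K,Ch,GZ}. Self-duality leaves only about $q^{n/2}$ of the $q^n$ choices of $b$,
and less is known. Building on the dihedral codes of Bazzi and Mitter \cite{BM},
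Mart\'inez-P\'erez and Willems \cite{MW} found good binary self-dual $2$-quasi-cyclic
codes. Alahmadi, \"Ozdemir and Sol\'e \cite{AOS} reached the distance $h_q^{-1}(\frac14)$
for non-square $q$, assuming Artin's conjecture. Let $\mu_q(n)$ be the least size of a
nonzero $q$-cyclotomic coset modulo $n$. Lin and Fan \cite[Theorem 1.1]{LF} treated
abelian groups $G_i$ whose orders satisfy
\begin{equation}\label{H}
n_i>1\mbox{ is odd},\qquad \gcd(n_i,q)=1,\qquad
\lim_{i\to\infty}\frac{\log_q n_i}{\mu_q(n_i)}=0.
\end{equation}
Such orders exist for every $q$. They proved that a family of self-orthogonal codes of
dimension $n_i-1$, called type I$^\dag$, is asymptotically good, and that so are the
self-dual codes of type I if $-1$ is a square in $F$. Their proof gives every distance
$\delta$ with $h_q(\delta)<\frac14$. Conditions like Eq.\eqref{H} also govern related
work, see e.g.\ \cite{FL21,FL22,BD}. We know of no improvement, for self-dual codes of
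index $2$, of either the constant $\frac14$ or the condition. Our first theorem improves
the constant.

\begin{theorem}\label{main1}
Let $G_1,G_2,\cdots$ be abelian groups whose orders satisfy Eq.\eqref{H}. Assume that
$\delta>0$ satisfies one of the following:
\begin{itemize}
\item[\rm(a)] $h_q(\delta)+\frac12h_q(2\delta)<\frac12$;
\item[\rm(b)] $-1$ is a square in $F$, and $\delta<\frac12\GV$;
\item[\rm(c)] $\delta\le\frac12-\frac{15}{\log_2q}$.
\end{itemize}
Then the proportion of the self-orthogonal $2$-quasi-$FG_i$ codes of type I$^{\,\dag}$
with $\Delta>\delta$ tends to $1$. If $-1$ is a square in $F$, the same holds for the
self-dual $2$-quasi-$FG_i$ codes of type I.
\end{theorem}

Since $h_q(2\delta)<2h_q(\delta)$, both (a) and (b) go strictly beyond
$h_q^{-1}(\frac14)$ for every $q$ to which they apply. For $q=2$, (b) raises the distance
from about $0.0417$ to about $0.0550$. As $q\to\infty$, (c) raises its limit from $\frac14$
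to the optimal value $\frac12$. We do not reach $\GV$ itself for any fixed $q$.

The next two theorems concern the condition Eq.\eqref{H}.

\begin{theorem}\label{main2}
For each $r\ge1$ there is $\delta_0=\delta_0(q,r)>0$ such that the following hold for
every abelian group $G$ of rank at most $r$ and order $n>1$.

{\rm(1)} If $n$ is odd and coprime to $q$, there is a self-orthogonal $2$-quasi-$FG$ code
of dimension $n-1$ with $\Delta>\delta_0$.

{\rm(2)} If $-1$ is a square in $F$, there is a self-dual $2$-quasi-$FG$ code of type I
with $\Delta>\delta_0$. Here $n$ is arbitrary.

\noindent One may replace $\delta_0$ by any $\delta$ with $h_q(\delta)<1/(4^r+2^r)$,
provided that $n$ is coprime to $q$ and its least prime factor is large enough in terms of
$q,r,\delta$.
\end{theorem}

\begin{theorem}\label{main3}
Let $\ell\nmid q$ be a prime and $\varepsilon>0$. There is an integer $k$ such that, if an
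abelian group $G$ of order $n$ has a quotient isomorphic to $\mathbb Z_\ell^k$, then every
self-orthogonal $2$-quasi-$FG$ code of dimension at least $n-1$ has $\Delta<\varepsilon$.
\end{theorem}

Together they settle the case of groups $G_i$ whose orders tend to infinity and involve
only finitely many primes, none dividing $q$. If $-1$ is a square in $F$, such groups carry
an asymptotically good sequence of self-dual $2$-quasi-$FG_i$ codes {\em if and only if}
their ranks are bounded.

Section \ref{abelian} collects facts on abelian codes. In Section \ref{quasi} we describe
the codes and reduce Theorem \ref{main1} to a count inside one ideal. Section \ref{typeI}
carries out that count. Where \cite{LF} counts all pairs of small weight, we count only
enough data to recover the code. Theorems \ref{main2} and \ref{main3} are proved in
Section \ref{allorders}.

\section{Abelian codes}\label{abelian}

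For $a=\sum_{y\in G}a_yy$ put $\ol a=\sum_y a_yy^{-1}$. This is an algebra automorphism,
and the inner product $\langle a,c\rangle$ is the coefficient of $1$ in $a\ol c$. Hence
$C_{1,b}$ is self-dual exactly when $b\ol b=-1$. Let $\K$ be an algebraic closure of $F$,
and fix $\iota\in\K$ with $\iota^2=-1$.

An {\em information set} of a $d$-dimensional linear code is a set of $d$ coordinates which
determine its words. The following lemma is well known, cf.\ \cite{BM,FL15}.

\begin{lemma}\label{balanced}
Let $E$ be a field and $I$ an ideal of $EG$ of dimension $d$.

{\rm(1)} The words of $I$ supported in $S\subseteq G$ form a space of dimension at most
$d|S|/n$.

{\rm(2)} If $E=F$, at most $nq^{dh_q(t)}$ words of $I$ have weight at most $tn$.
\end{lemma}

\begin{proof}
All translates of an information set $\Omega$ are information sets, and one of them meets
$S$ in at most $d|S|/n$ points. This gives (1). Likewise, a word of weight at most $tn$ has
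a translate of weight at most $td$ on $\Omega$, which gives (2).
\end{proof}

From here to the end of Section \ref{typeI}, $n>1$ is odd and coprime to $q$, and
$\mu=\mu_q(n)$. Let $\wh G={\rm Hom}(G,\K^\times)$. The values $\chi(a)=\sum_y a_y\chi(y)$,
$\chi\in\wh G$, identify the algebra $\K G$ with $\K^{\wh G}$. We have
$\chi(\ol a)=\chi^{-1}(a)$, and $\chi^q(a)=\chi(a)^q$ for $a\in FG$. Put
$e_0=\frac1n\sum_{y}y$.

\begin{definition}
A nonempty set $\Sigma\subseteq\wh G-\{1\}$ is {\em admissible} if it is closed under
$\chi\mapsto\chi^q$ and $\chi\mapsto\chi^{-1}$. For such a set we write $d=|\Sigma|$ and
\begin{align*}
I_\Sigma&=\{a\in FG\mid\chi(a)=0\mbox{ for all }\chi\notin\Sigma\},\qquad
\wt I_\Sigma=I_\Sigma\oplus Fe_0,\\
\T_\Sigma&=\{\beta\in I_\Sigma\mid\chi(\beta)\chi^{-1}(\beta)=-1\mbox{ for all }\chi\in\Sigma\}.
\end{align*}
For $a\in\K G$, let $\Sigma(a)$ be the set of $\chi\ne1$ with
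$(\chi(a),\chi^{-1}(a))\ne(0,0)$.
\end{definition}

The ideal $I_\Sigma$ has dimension $d$, and the bar-invariant elements of $\wt I_\Sigma$ form a
space of dimension $d/2+1$. If $a\in FG-Fe_0$, then $\Sigma(a)$ is admissible.

The orbit of $\chi\ne1$ under $\chi\mapsto\chi^q$ has at least $\mu$ elements. In
particular the order of $\chi$, and each prime factor of $n$, exceeds $\mu$. An admissible
set is a disjoint union of at most $d/\mu$ minimal ones, and $\T_\Sigma$ is the
corresponding direct product. For minimal $\Sigma$ one has $|\T_\Sigma|=q^{d/2}\pm1$ by
\cite[Lemmas 4.3 and 4.4]{LF}. Therefore, as in \cite{LF},
\begin{equation}\label{counts}
|\T_\Sigma|\ge2^{-d/\mu}q^{d/2},\qquad
\#\{\Sigma\mbox{ admissible}\mid|\Sigma|=d\}\le n^{d/\mu}.
\end{equation}

\section{$2$-quasi-abelian codes}\label{quasi}

Let $\T=\T_{\wh G-\{1\}}$. For $b\in\T$, denote by $b_\Sigma\in\T_\Sigma$ its component in
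$I_\Sigma$, and put
\begin{align*}
C_b^\dag&=\{(a,ab)\mid a\in FG(1-e_0)\},\\
\wt C_b&=\{(a,c)\in(FG)^2\mid\chi(c)=\chi(b)\chi(a)\mbox{ for all }\chi\ne1\}.
\end{align*}
The $C_b^\dag$ are the codes of {\em type I$^{\,\dag}$}. They are self-orthogonal of dimension
$n-1$. If $\iota\in F$, the self-dual codes of type I are the $C_{1,b\pm\iota e_0}$ with
$b\in\T$. All these codes lie in $\wt C_b$. So for Theorem \ref{main1} it suffices to prove
that $\Delta(\wt C_b)>\delta$ for almost all $b\in\T$.

\begin{definition}
A word $(a,c)\in(\wt I_\Sigma)^2$ {\em matches} $\beta\in\T_\Sigma$ if $\Sigma(a)=\Sigma$ and
$\chi(c)=\chi(\beta)\chi(a)$ for all $\chi\in\Sigma$. Let $\T_\Sigma^{\le\delta}$ be the set
of $\beta\in\T_\Sigma$ matched by a word of weight at most $2\delta n$.
\end{definition}

A word matches at most one $\beta$. Indeed, it determines one of $\chi(\beta)$ and
$\chi^{-1}(\beta)$ for each $\chi\in\Sigma$, and their product is $-1$.

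Until the end of Section \ref{typeI}, $G=G_i$ runs through a sequence satisfying
Eq.\eqref{H}, so that $\mu\to\infty$. We write $o(d)$ for a quantity bounded by
$\varepsilon_id$, where $\varepsilon_i\to0$ does not depend on $\Sigma$. Since $d\ge\mu$,
both $n$ and $n^{d/\mu}$ are $q^{o(d)}$.

\begin{lemma}\label{reduction}
Let $\kappa>0$ be fixed, and let $\B_\Sigma\subseteq\T_\Sigma$ be sets with
$|\B_\Sigma|\le q^{(\frac12-\kappa)d+o(d)}$. Then the proportion of $b\in\T$ such that
$b_\Sigma\in\B_\Sigma$ for some admissible $\Sigma$ tends to $0$.
\end{lemma}

\begin{proof}
If $b$ is uniform in $\T$, then $b_\Sigma$ is uniform in $\T_\Sigma$. By Eq.\eqref{counts}
the proportion is at most $\sum_{d\ge\mu}(2n)^{d/\mu}q^{-\kappa d+o(d)}$, which tends to $0$.
\end{proof}

\begin{remark}\label{witness}
A nonzero word of $(Fe_0)^2$ has weight at least $n$. So if $\delta<\frac12$, a nonzero word
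$(a,c)\in\wt C_b$ of weight at most $2\delta n$ has $\Sigma=\Sigma(a)\neq\emptyset$, and it
matches $b_\Sigma$. Thus $\Delta(\wt C_b)\le\delta$ implies
$b_\Sigma\in\T_\Sigma^{\le\delta}$ for some $\Sigma$.
\end{remark}

\section{Codes of Type I with small minimum weight}\label{typeI}

\subsection{Estimates over any field}

\begin{lemma}\label{la}
$|\T_\Sigma^{\le\delta}|\le q^{(h_q(\delta)+\frac12h_q(2\delta))d+o(d)}$.
\end{lemma}

\begin{proof}
Let $(a,c)$ match $\beta$, with $\w(a)=\alpha n$, $\w(c)=\alpha'n$ and
$\alpha+\alpha'\le2\delta$. The word $(c,a)$ matches $-\ol\beta$. So, at the cost of a factor
$2$, we may assume $\alpha\le\alpha'$.

Fix an information set $\Omega$ for the bar-invariant elements of $\wt I_\Sigma$. The average
over $g\in G$ of the weight of $gc+\ol{gc}$ on $\Omega$ is at most $2\alpha'|\Omega|$. After
translating $(a,c)$, we may assume that $s=c+\ol c$ has weight at most $2\alpha'|\Omega|$ on
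$\Omega$. There are at most $(n+1)^2$ pairs $(\alpha,\alpha')$. For each of them,
Lemma \ref{balanced} shows that the number of pairs $(a,s)$ is at most
$$nq^{(d+1)h_q(\alpha)+(d/2+1)h_q(2\alpha')}.$$
Put $u=\delta-\alpha\ge0$. By concavity,
$h_q(\alpha)\le h_q(\delta)-uh_q'(\delta)$ and
$\frac12h_q(2\alpha')\le\frac12h_q(2\delta)+uh_q'(\delta)$. Hence
$h_q(\alpha)+\frac12h_q(2\alpha')\le h_q(\delta)+\frac12h_q(2\delta)$.

Finally, for $\chi\in\Sigma$ the value $\chi(\beta)$ is a root of the nonzero polynomial
$\chi(a)Y^2-\chi(s)Y-\chi^{-1}(a)$. This value determines $\beta$ on the minimal admissible
set containing $\chi$. So each $(a,s)$ arises from at most $2^{d/\mu}$ elements $\beta$.
\end{proof}

The next lemma rests on the dihedral symmetry of self-dual double circulant codes,
observed in \cite{AOS}.

\begin{lemma}\label{lb}
Let $\iota\in F$ and $\delta<\frac12$. There are sets $\B_\Sigma\subseteq\T_\Sigma$ with
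$|\B_\Sigma|\le q^{h_q(2\delta)d+o(d)}$ such that $\Delta(\wt C_b)\le\delta$ implies
$b_\Sigma\in\B_\Sigma$ for some $\Sigma$.
\end{lemma}

\begin{proof}
Let $\B_\Sigma$ consist of the $\beta$ matched by a word $(z,\pm\iota\ol z)$ with
$\w(z)\le2\delta n$. Lemma \ref{balanced} gives $|\B_\Sigma|\le2nq^{(d+1)h_q(2\delta)}$.

Let $0\ne(a,c)\in\wt C_b$ have weight at most $2\delta n$. Since $\chi(b)\chi^{-1}(b)=-1$ for
$\chi\neq1$, we also have $(\ol c,-\ol a)\in\wt C_b$. Hence $\wt C_b$ contains
$$(a,c)+\iota(\ol c,-\ol a)=(z,-\iota\ol z),\qquad z=a+\iota\ol c.$$
If $z=0$, then $(a,c)=(a,\iota\ol a)$, and we take $a$ in place of $z$. In either case
$\wt C_b$ contains a word $(z,\pm\iota\ol z)$ with $0<\w(z)\le2\delta n<n$. Then
$z\notin Fe_0$, and this word matches $b_{\Sigma(z)}$.
\end{proof}

\subsection{Estimates over large fields}

We now bound $\T_\Sigma^{\le\delta}$ geometrically. All varieties are closed subsets of affine
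spaces over $\K$. The degree of a variety is the sum of the degrees of its irreducible
components. We use the following facts, see Heintz \cite{H}.
\begin{itemize}
\item[(G1)] $\deg(X\cap X')\le\deg X\cdot\deg X'$.
\item[(G2)] The closure of the image of $X$ under a linear map has degree at most $\deg X$.
\end{itemize}
They imply a third one.
\begin{itemize}
\item[(G3)] $X$ has at most $q^{\dim X}\deg X$ points with coordinates in $F$.
\end{itemize}
Indeed, on an irreducible $X$ of positive dimension some coordinate $Y$ is not constant.
Intersect $X$ with $Y^q=Y$, and use (G1) and induction.

Fix an admissible $\Sigma$. Let $A\subseteq\K G$ be the $\K$-span of $\wt I_\Sigma$, and let
$T\cong(\K^\times)^{d/2}$ be the set of $b\in\K I_\Sigma$ with $\chi(b)\chi^{-1}(b)=-1$ for
all $\chi\in\Sigma$. The $2n$ coordinates of a word $(a,c)$ are indexed by $G\sqcup G$. For
$b\in T$, $\Lambda\subseteq\Sigma$ and $S\subseteq G\sqcup G$, put
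$$V(b,\Lambda,S)=\{(a,c)\in A^2\mbox{ supported in }S\mid
\chi(c)=\chi(b)\chi(a)\mbox{ for all }\chi\in\Sigma-\Lambda\}.$$
Put also
$$\phi(t)=\max\{t,t/2\},\qquad \xi=\big((\log_2n)/\mu\big)^{1/3}.$$
Then $\xi\to0$. We take $i$ so large that $\xi\le1$, whence $1/\mu\le\xi$.

For each $S$ we first find one good point of $T$. It is a generalized Reed--Solomon code on
the cosets of a random cyclic subgroup. The passage from cosets to the whole code is in the
spirit of \cite{AEL}.

\begin{lemma}\label{special}
If $|S|=\sigma n$, there are $b^*\in T$ and $\Lambda=\Lambda^{-1}\subseteq\Sigma$ such that
$$\dim V(b^*,\Lambda,S)-\tfrac12|\Lambda|\le\big(\phi(\sigma-1)+6\xi\big)d.$$
\end{lemma}

\begin{proof}
Put $\rho=\sigma+\xi$, and fix a primitive $n$th root of unity $\zeta\in\K$. Choose $g\in G$
uniformly at random. Let $m$ be its order, $H=\langle g\rangle$ and $\omega=\zeta^{n/m}$. Write
$\chi(g)=\omega^{j(\chi)}$ with $|j(\chi)|<m/2$. Take $\lambda\in\K^\times$ with
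$\lambda^m\ne1$, and define $b^*\in T$ by
$$\chi(b^*)=\iota\lambda^{j(\chi)},\qquad\chi\in\Sigma.$$

{\it Step 1: few cosets are heavy.} Call $yH$ {\em heavy} if $S$ has more than $\rho m$
elements in $yH\sqcup yH$, and let $\eta$ be the proportion of heavy cosets. Let
$f(y)\in\{0,1,2\}$ be the number of copies of $y$ in $S$. For uniform $y\in G$, $f(y)$ has mean
$\sigma$ and variance at most $1$. The coset $yH$ is heavy exactly when
$\frac1n\sum_{u=0}^{n-1}f(yg^u)>\rho$. The elements $yg^u$ and $yg^{u'}$ are independent if
$\gcd(u-u',n)=1$. So this average has variance at most
$\sum_{\ell\mid n}1/\ell\le\xi^3$, where $\ell$ runs over primes. By Chebyshev's inequality,
the expectation of $\eta$ is at most $\xi$.

{\it Step 2: a vanishing criterion.} Suppose that $(a,c)$ is supported in $S$ and that
\begin{equation}\label{rows}
\chi(c)=\iota\lambda^j\chi(a)\quad\mbox{for all $j\in\mathbb Z$, $\chi\in\wh G$ with }
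|j|\le\rho m/2,\ \chi(g)=\omega^j.
\end{equation}
For fixed $j$ these characters form a coset of $\wh{G/H}$. Fourier inversion on $G/H$ gives,
for every $y\in G$,
$$\sum_{u=0}^{m-1}c_{yg^u}(\omega^u)^j-\iota\sum_{u=0}^{m-1}a_{yg^u}(\lambda\omega^u)^j=0,
\qquad|j|\le\rho m/2.$$
The $2m$ elements $\omega^u,\lambda\omega^u$ are distinct and nonzero, and $j$ takes at least
$\lfloor\rho m\rfloor$ consecutive values. By the Vandermonde determinant, $(a,c)$ vanishes on
each coset that is not heavy. By Lemma \ref{balanced}(1), the words of $(\K I_\Sigma)^2$ which
are supported in $S$ and satisfy Eq.\eqref{rows} form a space of dimension at most $2\eta d$.

{\it Step 3: the choice of $\Lambda$.} For fixed $\chi\in\Sigma$, the number $j(\chi)/m$ is
uniform on a subgroup of $\mathbb R/\mathbb Z$ of order greater than $\mu$. So it falls in an arc
of length $L$ with probability within $1/\mu$ of $L$.

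If $\rho<1$, let $\Lambda=\{\chi\in\Sigma\mid|j(\chi)|>\rho m/2\}$. Its expected size is at least
$(1-\rho-1/\mu)d$. Every word of $V(b^*,\Lambda,S)$ lying in $(\K I_\Sigma)^2$ satisfies
Eq.\eqref{rows}. Hence $\dim V(b^*,\Lambda,S)\le2+2\eta d$.

If $\rho\ge1$, let $\Lambda=\emptyset$ and
$\Theta=\{\chi\in\Sigma\mid|j(\chi)|\ge(1-\rho/2)m\}$. The expected size of $\Theta$ is at most
$(\rho-1+1/\mu)d$. For $\chi\in\Sigma-\Theta$, the conditions $\chi(g)=\omega^j$ and
$|j|\le\rho m/2$ force $j=j(\chi)$. So a word of $V(b^*,\emptyset,S)$ satisfies Eq.\eqref{rows}
if it lies in $(\K I_\Sigma)^2$ and has $\chi(a)=0$ for all $\chi\in\Theta$. Hence
$\dim V(b^*,\emptyset,S)\le2+|\Theta|+2\eta d$.

In both cases the expectation of $\dim V(b^*,\Lambda,S)-\frac12|\Lambda|$ is at most
$2+(2\xi+\phi(\rho-1)+1/\mu)d$. Since $2\le2\xi d$ and $\phi(\rho-1)\le\phi(\sigma-1)+\xi$,
some $g$ gives the stated bound.
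\end{proof}

Consider the variety
$$X_0=\{(b,a,c)\in T\times A^2\mid\chi(c)=\chi(b)\chi(a)\mbox{ for all }\chi\in\Sigma\}
\subseteq(\K G)^3,$$
with the projection $\pi(b,a,c)=b$. It is isomorphic to $T\times\K^{d+2}$, so it is irreducible
of dimension $3d/2+2$. It is cut out of a linear space by $3d/2$ quadrics, so
$\deg X_0\le2^{3d/2}$.

\begin{lemma}\label{support}
Let $X\subseteq X_0$ be an irreducible variety containing a point with $\Sigma(a)=\Sigma$.
Let $\dim\pi(X)=d/2-\nu$, and suppose that exactly $\sigma n$ coordinates of $(a,c)$ are not
identically zero on $X$. Then
$$\dim X\le d/2+2\nu+\big(\phi(\sigma-1)+6\xi\big)d.$$
\end{lemma}

\begin{proof}
Let $S$ be the set of those coordinates, and take $b^*,\Lambda$ from Lemma \ref{special}. The
torus $T$ has one coordinate $\chi(b)$ for each pair $\{\chi,\chi^{-1}\}\subseteq\Sigma$. Choose
$d/2-\nu$ of these which are algebraically independent on $X$. Let $N$ consist of the $2\nu$
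characters in the remaining pairs.

The space $V(b,\Lambda\cup N,S)$ is the kernel of a matrix whose entries are Laurent polynomials
in the chosen coordinates. A minor which is nonzero at $b^*$ is therefore not identically zero
on $X$. So on a dense open subset $X'$ of $X$,
\begin{align*}
\dim V(b,\Lambda,S)&\le\dim V(b,\Lambda\cup N,S)\\
&\le\dim V(b^*,\Lambda\cup N,S)\le\dim V(b^*,\Lambda,S)+2\nu.
\end{align*}
Shrinking $X'$, we may assume that $\Sigma(a)=\Sigma$ on $X'$. Then $(a,c)$ determines $b$ on $X'$.

Map $X'$ to a torus of dimension $(d-|\Lambda|)/2$ by recording $\chi(b)$ for
$\chi\in\Sigma-\Lambda$. The morphism $(b,a,c)\mapsto(a,c)$ sends each fibre injectively into one
space $V(b,\Lambda,S)$. Thus
$\dim X\le(d-|\Lambda|)/2+\dim V(b^*,\Lambda,S)+2\nu$, and Lemma \ref{special} finishes the proof.
\end{proof}

We cannot afford a sum over all supports, because $d$ may be much smaller than $n$. Instead we
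cut $X_0$ by random coordinate hyperplanes. Random pruning of this kind is familiar from list
decoding \cite{KRSW}.

\begin{lemma}\label{lc}
Let $\varepsilon=15/\log_2q<\frac12$ and $\delta=\frac12-\varepsilon$. For all large $i$ and
all admissible $\Sigma$,
$$|\T_\Sigma^{\le\delta}|\le6^3\cdot2^{-d/50}\,q^{d/2}.$$
\end{lemma}

\begin{proof}
Put $k=\lceil0.3\varepsilon d\rceil$, $D=d/2-k$ and $s_0=\dim X_0-D=d+k+2$. For large $i$ we have
$$D\ge0,\qquad s_0\le1.15d+3\le2d,\qquad 6k/d+12\xi\le2\varepsilon.$$
Call an irreducible variety $X\subseteq X_0$ {\em thin} if $\dim\pi(X)\le D$.

Choose $s_0$ coordinates of $(a,c)$ independently and uniformly, and let $L_1,\cdots,L_{s_0}$ be
the hyperplanes on which they vanish. Starting from $\mathcal X_0=\{X_0\}$, form $\mathcal X_j$
from $\mathcal X_{j-1}$ as follows. Keep the thin members. Of the others, discard those contained
in $L_j$, and replace each remaining $X$ by the irreducible components of $X\cap L_j$.

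A member of $\mathcal X_j$ which is not thin has dimension $D+s_0-j$. So all members of
$\mathcal X_{s_0}$ are thin. By (G1), the sum of their degrees is at most $2^{3d/2}$. By (G2)
and (G3), their images under $\pi$ contain at most $2^{3d/2}q^D$ elements of $FG$ in all.

Now fix $\beta\in\T_\Sigma^{\le\delta}$ and a matching word $(a,c)$ of weight at most
$(1-2\varepsilon)n$. Put $P=(\beta,a,c)\in X_0$. Suppose that $P\in X\in\mathcal X_{j-1}$, where
$X$ is not thin. Then $\dim X=D+s$ with $s=s_0-j+1$, and $\nu<k$ in Lemma \ref{support}. That
lemma gives $\phi(\sigma-1)\ge s/d-(3k/d+6\xi)$. By the definition of $\phi$,
$$\sigma-1\ge s/d-(6k/d+12\xi)\ge s/d-2\varepsilon.$$
Hence at least $sn/d$ of the $2n$ coordinates vanish at $P$ without vanishing identically on $X$.
So, conditionally on $L_1,\cdots,L_{j-1}$, the point $P$ lies in a member of $\mathcal X_j$ with
probability at least $s/(2d)$. If $P$ lies in a thin member, this probability is $1$.
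Consequently $P$ lies in a member of $\mathcal X_{s_0}$ with probability at least
$$\frac{s_0!}{(2d)^{s_0}}\ge\Big(\frac{s_0}{6d}\Big)^{s_0}\ge6^{-s_0}.$$
Summing over $\beta$ gives $|\T_\Sigma^{\le\delta}|\,6^{-s_0}\le2^{3d/2}q^D$. It remains to note
that $q^{-k}\le2^{-4.5d}$ and $1.5+1.15\log_26<4.48$.
\end{proof}

\subsection{Asymptotic goodness}

\begin{proof}[Proof of Theorem \ref{main1}]
Each of (a), (b), (c) implies $\delta<\frac12$. In cases (a) and (c) take
$\B_\Sigma=\T_\Sigma^{\le\delta}$, and use Remark \ref{witness} together with Lemma \ref{la} or
Lemma \ref{lc}. In case (b) we have $h_q(2\delta)<\frac12$, and we take the sets of
Lemma \ref{lb}. In each case Lemma \ref{reduction} applies. It shows that
$\Delta(\wt C_b)>\delta$ for a proportion of $b\in\T$ tending to $1$.
\end{proof}

\section{Groups of arbitrary order}\label{allorders}

We now drop Eq.\eqref{H} and the restrictions on $n$.

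\subsection{Groups of bounded rank}

Let $G$ be generated by $g_1,\cdots,g_r$. In this subsection, $o(d)$ refers to $d\to\infty$ with
$q$ and $r$ fixed, uniformly in $G$. There may now be too many ideals to sum over. We count words
directly, by a form of the uniqueness principle behind the Berlekamp--Massey--Sakata algorithm
\cite{M,S}.

A subset of $\mathbb N^r$ is a {\em lower set} if it is closed under decreasing coordinates. Let
$p_r(d)$ be the number of lower sets of size $d$. We recall why
\begin{equation}\label{lower}
p_r(d)\le2^{o(d)}.
\end{equation}
This is clear for $r=1$. For $r>1$, slice along the last coordinate. The slices are nested, and
their sizes form one of the $2^{O(\sqrt d)}$ partitions of $d$. Given $\varepsilon>0$, choose $M$
such that $p_{r-1}(m)\le2^{\varepsilon m}$ for $m>M$. For a given partition, the slices of size
greater than $M$ can be chosen in at most $2^{\varepsilon d}$ ways. Slices of equal size coincide,
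so the others can be chosen in a bounded number of ways.

\begin{lemma}\label{orbits}
The pairs $(a,c)\in(FG)^2$ with $\Ann(a)=\Ann(c)$, $\dim FGa=d$ and $\w(a,c)\le2\delta n$ form
at most $2p_r(d)q^{(2^r+1)dh_q(\delta)}$ orbits under $G$.
\end{lemma}

\begin{proof}
Map $R=F[Y_1,\cdots,Y_r]$ onto $FG$ by $Y_j\mapsto g_j$, and fix a monomial order. Let $J_a$ be
the preimage of $\Ann(a)$, and $\Gamma$ the set of exponents of the monomials which are not leading
monomials of elements of $J_a$. Then $\Gamma$ is a lower set of size $d$, and these monomials are a
basis of $R/J_a$. The linear form $\lambda_a$ on $R$ given by
$\lambda_a(Y^\alpha)=a_{g^{-\alpha}}$ vanishes on $J_a$ and determines $a$. Put
$$\Gamma'=\{\alpha\in\mathbb N^r\mid\lfloor\alpha/2\rfloor\in\Gamma\},\qquad|\Gamma'|=2^rd.$$

We claim that $\Gamma$ and the values of $\lambda_a$ on $\Gamma'$ determine $a$. Let $a'$ have the
same data. If $\alpha\notin\Gamma'$, then $Y^{\lfloor\alpha/2\rfloor}$ is a leading monomial in both
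$J_a$ and $J_{a'}$, so $Y^\alpha$ is a leading monomial in $J_aJ_{a'}$. Hence the monomials with
exponents in $\Gamma'$ span $R/J_aJ_{a'}$. The form $\lambda_a-\lambda_{a'}$ vanishes on them and on
$J_aJ_{a'}$, so $a=a'$.

Once $a$ is known, $c$ is determined by the values of $\lambda_c$ on $\Gamma$, since $J_c=J_a$. At
the cost of a factor $2$, assume $\w(a)\le\w(c)$. Translation does not change $\Gamma$. Averaged over
the translates of $(a,c)$, the vector $(\lambda_a|_{\Gamma'},\lambda_c|_\Gamma)$ of length
$(2^r+1)d$ has weight
$$\big(2^r\w(a)+\w(c)\big)d/n\le(2^r+1)d\delta.$$
So each orbit has a member determined by $\Gamma$ and a vector of at most this weight.
\end{proof}

\begin{lemma}\label{prob}
Let $c\in FG$ with $\dim FGc=d$, and let $v$ be uniform in $(FG)^\times$. Then $cv=c\ol v$ with
probability at most $q^{-d/2^r+o(d)}$.
\end{lemma}

\begin{proof}
Let $A=FG/(\Ann(c)\cap\Ann(\ol c))$, of dimension $D\ge d$. The bar map acts on $A$; let $A^\flat$
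be its fixed subring. If $c(v-\ol v)=0$, then also $\ol c(v-\ol v)=0$, so the image of $v$ lies in
$A^\flat$. The map $(FG)^\times\to A^\times$ is onto, since these are finite commutative rings. Thus
the probability is at most $|A^\flat|/|A^\times|$.

The ring $A$ has at most $q^{rj}$ maximal ideals of residue degree $j$. So for every $M$ it has at
most $Mq^{rM}+D/M$ maximal ideals, and this number is therefore $o(D)$. Hence
$|A^\times|\ge q^{D-o(D)}$.

Each $g_j$ is a root of $Y^2-(g_j+g_j^{-1})Y+1$. So $A$ is generated as an $A^\flat$-module by the
$2^r$ squarefree products of the $g_j$. The space $W=\{z-\ol z\mid z\in A\}$ is an
$A^\flat$-module, whence $\dim AW\le2^r\dim W$. In $A/AW$ we have $g_j^2=1$, so
$\dim A/AW\le2^r$. It follows that $\dim W\ge D/2^r-1$. Since $\dim A^\flat=D-\dim W$, the
probability is at most $q^{1-D/2^r+o(D)}$, and the lemma follows from $D\ge d$.
\end{proof}

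\begin{proof}[Proof of Theorem \ref{main2}]
In case (1) let $e=1-e_0$ and take $b_0\in\T$. In case (2) let $e=1$ and $b_0=\iota$. For uniform
$v\in(FG)^\times$ put
$$b=b_0v\ol v^{\,-1},\qquad C=\{(a,ab)\mid a\in FGe\}.$$
Then $b\ol b=-e$, so $C$ is self-orthogonal, of dimension $n-1$ in case (1) and $n$ in case (2).
Every $(a,c)\in C$ has $\Ann(a)=\Ann(c)$, because $c\ol b=-a$. For a fixed pair $(a,c)$, the set of
$v$ with $(a,c)\in C$ is empty or a coset of the group $\{v\mid cv=c\ol v\}$.

Fix $\delta_1>0$ with $(2^r+1)h_q(\delta_1)<2^{-r}$, and let $0<\delta\le\delta_1$. Suppose that every
nonzero pair with equal annihilators and weight at most $2\delta n$ has $\dim FGa\ge d_0$. By
Eq.\eqref{lower}, Lemma \ref{orbits} and Lemma \ref{prob},
\begin{equation}\label{tail}
\Pr\big(\Delta(C)\le\delta\big)\le
\sum_{d\ge d_0}q^{((2^r+1)h_q(\delta_1)-2^{-r})d+o(d)}.
\end{equation}
The right side is less than $1$ once $d_0$ is large in terms of $q,r,\delta_1$.

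One of $a,c$ has weight at most $\delta n$, so Lemma \ref{balanced}(1) gives $d\delta\ge1$. Thus we
may take $d_0=1/\delta$ in Eq.\eqref{tail}, and any small enough $\delta$ serves as $\delta_0$.

For the last assertion take $\delta=\delta_1$, and let $\ell$ be the least prime factor of $n$. The
lighter of $a,c$ is not in $Fe_0$. Hence $d\ge\mu_q(n)\ge\log_q\ell$, and we may take
$d_0=\log_q\ell$.
\end{proof}

\begin{remark}
For even $q$, a self-dual code $C_{1,b}$ is invariant under $(a,c)\mapsto(\ol c,\ol a)$. So for
cyclic $G$ it is a dihedral group code, cf.\ \cite{AOS}. By Theorem \ref{main2}, {\em every}
dihedral group has a self-dual group code over $F$ with $\Delta>\delta_0(q,1)$.
\end{remark}

\subsection{Groups of large rank}

The following argument uses Szemer\'edi's cube lemma \cite{Sz}, whose short proof is included.

\begin{proof}[Proof of Theorem \ref{main3}]
Let $Q=G/N\cong\mathbb Z_\ell^k$ and $m=\ell^k$, and let $C$ be a self-orthogonal $2$-quasi-$FG$
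code of dimension at least $n-1$.

{\it Step 1: passing to $Q$.} Let $\tau:(FG)^2\to(FQ)^2$ sum over the cosets of $N$. Its adjoint
$\tau^*$ repeats each symbol along a coset, so it preserves relative weight. Put
$C'=(\tau^*)^{-1}(C)=\tau(C^\bot)^\bot$. Since $\tau^*\tau$ is multiplication by $\sum_{y\in N}y$,
we have $\tau(C)\subseteq C'$. Also $C$ has codimension at most $2$ in $C^\bot$. Hence
$$2m-\dim C'=\dim\tau(C^\bot)\le\dim\tau(C)+2\le\dim C'+2.$$
Thus $\dim C'\ge m-1$ and $\Delta(C)\le\Delta(C')$.

Extend scalars to the field $E$ obtained by adjoining the $\ell$th roots of unity to $F$. This does
not change the minimum distance. Regard characters of $Q$ as words of length $m$. Then
$E\otimes C'=\bigoplus_{\chi\in\wh Q}V_\chi\otimes\chi$ with subspaces $V_\chi\subseteq E^2$. At least
$(m-1)/2\ge m/4$ of them are nonzero. So there is $0\ne u\in E^2$ such that
$B_0=\{\chi\mid u\in V_\chi\}$ has at least $\alpha m$ elements, where $\alpha=1/(4|E|+4)$ does not
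depend on $k$.

{\it Step 2: a cube in $B_0$.} Fix $t$ with $(1-1/\ell)^t<\varepsilon$, and take $k$ so large that
$m(\alpha/2)^{2^t}\ge\ell^t$. We construct independent $\psi_1,\cdots,\psi_t\in\wh Q$ such that the
sets $B_{j+1}=B_j\cap\psi_{j+1}^{-1}B_j$ satisfy $|B_j|\ge2m(\alpha/2)^{2^j}$.

Suppose that $B_j$ has been found for some $j<t$. Then $|B_j|\ge2\ell^j$. We have
$\sum_\psi|B_j\cap\psi^{-1}B_j|=|B_j|^2$, and the $\psi\in\langle\psi_1,\cdots,\psi_j\rangle$
contribute at most $\ell^j|B_j|\le|B_j|^2/2$. So some $\psi_{j+1}$ outside this subgroup gives
$|B_{j+1}|\ge|B_j|^2/(2m)$, as required.

Take $\chi\in B_t$. Then $\chi\prod_{j\in J}\psi_j\in B_0$ for every $J\subseteq\{1,\cdots,t\}$.
Therefore $E\otimes C'$ contains $u\otimes f$, where
$$f(y)=\chi(y)\prod_{j=1}^t\big(1-\psi_j(y)\big),\qquad y\in Q.$$
As the $\psi_j$ are independent, $f$ has weight exactly $(1-1/\ell)^tm$. Hence
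$\Delta(C)\le(1-1/\ell)^t<\varepsilon$.
\end{proof}

\section{Conclusion}

Under the hypothesis of Lin and Fan, almost all self-dual $2$-quasi-abelian codes of type I have
relative distance at least
$$\max\Big\{\frac12\GV,\ \frac12-\frac{15}{\log_2q}\Big\}-o(1).$$
For groups of bounded rank, good self-dual codes exist with no hypothesis on the order. For groups
built from finitely many primes not dividing $q$, bounded rank is also necessary.

Two questions are left open. The first is whether these codes attain $\GV$ for fixed $q$. For large
$q$ we obtain the order of its gap to $\frac12$, with the constant $15$ in place of $1$, and this
bound exceeds $\frac14$ only for $q>2^{60}$. For small $q$ a factor $2$ remains. The second is how
fast the rank may grow when the primes dividing the group order tend to infinity.

\end{document}
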